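# Strands algebras compute the $A_\infty$ Ext algebra of hypertoric standard modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lauda, Licata and Manion identified the Ext groups between standard modules over the Ozsváth–Szabó algebra $\mathcal B_l(n,k)$ with the homology of a strands algebra, as $\mathbb F_2$-vector spaces. They conjectured that this identification lifts to an $A_\infty$ quasi-isomorphism. We prove the conjecture for all $n$ and $k$, and over $\mathbb Z$. For an arbitrary polarized arrangement, we compute the Yoneda product on the Ext algebra of standard modules and decide exactly when this algebra is formal.

## 1. Introduction

Let $\mathcal V$ be a polarized arrangement of $n$ hyperplanes in a $k$-dimensional affine space. Let $\tilde B(\mathcal V)$ be the equivariant hypertoric convolution algebra of [BLPW], an algebra over $R=\mathbb Z[u_1,\dots,u_n]$. Its standard modules $M_a$ are indexed by the *bases* $a\subset[n]$, the $k$-element sets of hyperplanes that meet in a vertex. Each $M_a$ has a projective resolution $X_a$, recalled in §2.

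We study the dg category $\mathcal E(\mathcal V)$ with morphism complexes $\operatorname{Hom}(X_a,X_b)$. Its cohomology is $\operatorname{Ext}^*(M_a,M_b)$.

### Previous results

Let $\alpha,\beta,\gamma$ be the sign vectors of bases $a,b,c$. Write $a\rightsquigarrow b$ if $\alpha_i=\beta_i$ for all $i\in a\setminus b$ and $\alpha_i\ne\beta_i$ for all $i\in b\setminus a$. Put
$$N_{ab}=(a\triangle b)\cup\{i:\alpha_i\neq\beta_i\},\qquad O_{ab}=N_{ab}\setminus a .$$

Lauda, Licata and Manion [LLM] proved that $\tilde B(\mathcal V)$ is affine quasi-hereditary. They showed that $\operatorname{Ext}^*(M_a,M_b)$ vanishes unless $a\rightsquigarrow b$, and is then a copy of $\mathbb Z[u_i:i\in a\cap b]$ in degree $|O_{ab}|$ [LLM, Cor. 5.5].

For left cyclic $\mathcal V$, the algebra $\tilde B(\mathcal V)$ is the Ozsváth–Szabó algebra $\mathcal B_l(n,k)$ [LLM0]. In this case [LLM, Thm. 7.17] identifies the Ext groups with the homology of the strands algebra $\mathcal A(\mathcal Z^{\rm st}_n)$, over $\mathbb F_2$ and disregarding multiplication. Their Conjecture 8.13 says that this identification is induced by an $A_\infty$ homomorphism. The case $n=2$ follows from Manion's change-of-basis bimodule [Man]. Computations for $n=3$ and, "more tenuously", for $n=4$ are reported but omitted in [LLM]. I know of no further cases in the literature.

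There are two related results on Fukaya categories. An abstract derived equivalence is deduced in [LLM, §8.2] from Auroux's work [Au], without identifying the images of the standard modules. Lee, Li, Liu and Mak [LLLM] have since realized $\tilde B(\mathcal V)$ in a partially wrapped Fukaya category for every $\mathcal V$.

### New results

In §3 we define an integral form $\mathcal A_{n,k}$ of the $k$-strand part of $\mathcal A(\mathcal Z^{\rm st}_n)$. For left cyclic $\mathcal V$, let $\mathcal E_{n,k}$ be $\mathcal E(\mathcal V)$ with each $X_S$ replaced by its shift $X_S[\nu(S)]$, where $\nu(S)=\sum_{s\in S}(n+1-s)$.

**Theorem A.** *For all $0\le k\le n$, the dg categories $\mathcal A_{n,k}$ and $\mathcal E_{n,k}$ are joined by an explicit chain of $R$-linear quasi-isomorphisms. The resulting isomorphism on cohomology is induced by a strictly unital $A_\infty$ functor $\mathcal A_{n,k}\to\mathcal E_{n,k}$ over $\mathbb Z$ with finitely many nonzero components. Consequently:*

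1. *Conjecture 8.13 of [LLM] holds for every $n$.*
2. *Over $\mathbb Z$ there is an equivalence $D(\mathcal B_l(n,k))\simeq D(\mathcal A_{n,k})$ that sends $M_S[\nu(S)]$ to the projective module $\mathcal A_{n,k}I_S$.*

**Theorem B.** *There is an explicit dg category $\mathcal C$ with four objects such that, for every polarized arrangement, $\mathcal E(\mathcal V)$ is $R$-linearly quasi-isomorphic to a full subcategory $\mathcal C(\mathcal V)\subset\mathcal C^{\otimes n}$.*

*The Ext groups have $R$-module generators $\phi_{ab}$ that multiply as follows. Let $a\rightsquigarrow b\rightsquigarrow c$ and $N=N_{ab}\cap N_{bc}$. If $N\not\subset b\setminus(a\triangle c)$, then $\phi_{bc}\phi_{ab}=0$. Otherwise $a\rightsquigarrow c$ and*
$$\phi_{bc}\phi_{ab}=(-1)^{\#\{(i,j)\in O_{ab}\times O_{bc}\,:\,i<j\}}\Big(\prod_{i\in N\cap a}u_i\Big)\phi_{ac}.$$

**Theorem C.** *Work over any field.*

1. *$\mathcal E(\mathcal V)$ is formal if and only if the nonempty hyperplanes of $\mathcal V$ fall into exactly $k$ parallel classes.*
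2. *Let $\mathcal V$ be left cyclic with $1\le k<n$. In every minimal $A_\infty$ model of $\mathcal E(\mathcal V)$, the operation $m_r$ is nonzero if and only if $2\le r\le k+1$.*

In §6 we deduce dg models for the finite-dimensional hypertoric category $\mathcal O$ and for Sartori's algebras.

The proof of Theorem A replaces both sides by full subcategories of $n$-th tensor powers. This reduces the conjecture to one local comparison that does not depend on $n$. The construction is algebraic: we prove the conjecture as stated, and do not identify the higher maps with holomorphic curve counts.

**Conventions.** Gradings are cohomological, and tensor products obey the Koszul sign rule. We compose morphisms from right to left. The algebra of a category carries the opposite (path-order) product, as in [LLM]. Quasi-isomorphisms, including those defining minimal models, are the identity on objects.

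All morphism complexes in §§2–4 are bounded complexes of free abelian groups. Quasi-isomorphisms between them are therefore preserved by $\otimes_{\mathbb Z}$ and by change of coefficients.

## 2. A tensor model for every arrangement

### 2.1 The algebra

A polarized arrangement consists of a $k$-dimensional affine subspace $\mathbb A\subset\mathbb R^n$ and an affine function $\xi$ on $\mathbb A$. Let $y_i$ be the coordinate functions, and put $H_I=\{y\in\mathbb A:y_i=0\text{ for }i\in I\}$. One requires that each nonempty $H_I$ has codimension $|I|$, and that $\xi$ is nonconstant on it unless it is a point.

For $\zeta\in\{\pm\}^n$ put $\Delta_\zeta=\{y\in\mathbb A:\zeta_iy_i\ge0\text{ for all }i\}$. A basis $a$ has $H_a=\{v_a\}$. Its sign vector $\alpha$ is determined by
$$\alpha_i=\operatorname{sign}y_i(v_a)\quad(i\notin a),\qquad \xi-\xi(v_a)=-\sum_{i\in a}\lambda_i\alpha_iy_i\quad\text{with all }\lambda_i>0. \tag{1}$$
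The map $a\mapsto\alpha$ is a bijection onto the set $\mathcal P$ of sign vectors whose chamber is nonempty and has $\xi$ bounded above.

Let $\mathcal Q$ be the category with objects $P_+,P_-$ and morphisms
$$\mathcal Q(P_\epsilon,P_\epsilon)=\mathbb Z[u],\qquad \mathcal Q(P_\epsilon,P_{-\epsilon})=x\,\mathbb Z[u],\qquad u=x^2 .$$
Composition is multiplication. Then $\mathcal Q^{\otimes n}$ is the cube-quiver category underlying the presentations in [BLPW]. It has objects $P_\zeta$, and its morphism groups have bases of monomials $x^m$ with $m\in\mathbb N^n$.

For a monomial $x^m:P_\zeta\to P_{\zeta'}$ we have $\Delta_\zeta\cap H_{\operatorname{supp}m}=\Delta_{\zeta'}\cap H_{\operatorname{supp}m}$. The monomials for which this set is empty therefore span an ideal. Let $\mathcal R$ be the quotient category.

By [LLM, Def. 3.12], $\tilde B(\mathcal V)$ is the algebra of the full subcategory of $\mathcal R$ on $\mathcal P$. We identify $P_\alpha$ with the projective module $\tilde Be_\alpha$. If $\Delta_\zeta=\emptyset$, then $P_\zeta=0$ in $\mathcal R$.

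### 2.2 Four complexes

Let $L_\epsilon=(P_{-\epsilon}\xrightarrow{x}P_\epsilon)$, placed in degrees $-1,0$. Let $\mathcal C$ be the dg category of the four complexes $P_\pm,L_\pm$. We use three kinds of morphism:

- $\iota:P_\epsilon\to L_\epsilon$ is the inclusion, of degree $0$.
- $\pi:L_\epsilon\to P_{-\epsilon}$ is the projection, of degree $1$.
- $\theta:L_\epsilon\to L_\epsilon$ is the map $x$ from the degree $0$ term to the degree $-1$ term.

They satisfy
$$d\iota=d\pi=0,\qquad d\theta=u,\qquad\theta^2=0,\qquad\pi\iota=0,\qquad\pi\theta\iota=x. \tag{2}$$

Multiplication by $x$ is an isomorphism $\mathbb Z[u]\to x\mathbb Z[u]$, and an injection $x\mathbb Z[u]\to\mathbb Z[u]$ with cokernel $\mathbb Z$. This gives the cohomology of $\mathcal C$, in which $u$ acts by zero on each copy of $\mathbb Z$:
$$\begin{array}{c|cccc}
&\text{to }P_\epsilon&\text{to }L_\epsilon&\text{to }P_{-\epsilon}&\text{to }L_{-\epsilon}\\\hline
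\text{from }P_\epsilon&\mathbb Z[u]\,1&\mathbb Z\,\iota&\mathbb Z[u]\,x&0\\
\text{from }L_\epsilon&0&\mathbb Z\,1&\mathbb Z\,\pi&\mathbb Z\,\iota\pi
\end{array} \tag{3}$$

For a basis $a$, set $Y_{a,i}=P_{\alpha_i}$ if $i\in a$, and $Y_{a,i}=L_{\alpha_i}$ otherwise. Let $\mathcal C(\mathcal V)\subset\mathcal C^{\otimes n}$ be the full subcategory on the complexes $Y_a=\bigotimes_iY_{a,i}$.

The terms of $Y_a$ are the $P_{\alpha^J}$ for $J\subset[n]\setminus a$, where $\alpha^J$ is $\alpha$ with the signs in $J$ reversed. By (1), each $\alpha^J$ lies in $\mathcal P$ or has empty chamber. So the image $X_a$ of $Y_a$ over $\mathcal R$ is a complex of projective $\tilde B$-modules. It is the resolution of [LLM, §5.2], and $M_a=H^0(X_a)$.

If $J\neq\emptyset$, then (1) gives $\xi<\xi(v_a)$ on $\Delta_{\alpha^J}$. By induction on $\xi(v_a)$, the complexes $X_a$ therefore generate the perfect derived category of $\tilde B$.

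**Lemma 2.1.** *For every sign vector $\zeta$ and basis $b$, the map*
$$\mathcal Q^{\otimes n}(P_\zeta,Y_b)\to\mathcal R(P_\zeta,X_b)$$
*is a quasi-isomorphism. The cohomology lies in degree $0$ and has as a basis the monomials $x^m:P_\zeta\to P_\beta$ with $\operatorname{supp}m\subset b$.*

*Proof.* Give $x^{m'}:P_\zeta\to P_{\beta^J}$ the weight $m=m'+\mathbf 1_J$. The differentials preserve weight. Fix $m$ with $(-1)^{m_i}=\zeta_i\beta_i$, and put $D=\operatorname{supp}m\setminus b$.

In weight $m$, the source is a tensor product over $D$ of copies of $\mathbb Z\xrightarrow{1}\mathbb Z$, with a basis indexed by the subsets $J\subset D$. The target is the quotient that retains those $J$ with $\Delta_\zeta\cap H_{\operatorname{supp}(m-\mathbf 1_J)}\ne\emptyset$.

If $D=\emptyset$, this intersection contains $v_b$, and the map is $\mathbb Z\xrightarrow{1}\mathbb Z$. If $D\ne\emptyset$, the source is acyclic, and we must show the same for the target.

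Suppose $m_i\ge2$ for some $i\in D$. Whether $J$ is retained is then independent of whether $i\in J$. So the target is the cone of an isomorphism.

Otherwise $m_i=1$ for all $i\in D$. Put $F=\Delta_\zeta\cap H_{b\cap\operatorname{supp}m}$. If $F$ is empty, the target is zero. If not, reindexing by $D\setminus J$ identifies the target with a shift of the augmented cochain complex of the nerve of the polyhedra $F\cap H_i$, $i\in D$.

The point $v_b$ strictly violates the inequalities $\zeta_iy_i\ge0$ for $i\in D$. It satisfies all the other conditions defining $F$. Move $y\in F$ in a straight line towards $v_b$ until it first meets some $H_i$ with $i\in D$. This happens at time
$$\min_{i\in D}\frac{|y_i|}{|y_i|+|y_i(v_b)|},$$
which is continuous in $y$. Thus $\bigcup_{i\in D}F\cap H_i$ is a retract of the convex set $F$, and is contractible. The nerve theorem finishes the proof. ∎

**Proof of Theorem B.** Filter $\operatorname{Hom}(Y_a,Y_b)\to\operatorname{Hom}(X_a,X_b)$ by the terms of $Y_a$ and apply Lemma 2.1. It follows that
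$$\mathcal C(\mathcal V)\longrightarrow\mathcal E(\mathcal V) \tag{4}$$
is an $R$-linear quasi-isomorphism.

By the Künneth formula, $\operatorname{Ext}^*(M_a,M_b)=\bigotimes_iH\mathcal C(Y_{a,i},Y_{b,i})$. By (3), this is nonzero exactly when $a\rightsquigarrow b$. In that case let $\phi_{ab}$ be the tensor product of the generators in (3). Its $i$-th factor differs from the identity exactly for $i\in N_{ab}$, and is odd exactly for $i\in O_{ab}$.

Consider a composite of two non-identity generators in (3). If the middle object is $L_\pm$, the composite contains $\pi\iota=0$. If the middle object is $P_\pm$, the composite is $xx=u$, $\iota\pi$, $\iota x$ or $x\pi$. The last two vanish in cohomology by (3).

So the composite at $i\in N$ is nonzero exactly when $i\in b\setminus(a\triangle c)$. It then contributes a factor $u_i$ exactly when $i\in a$. The sign in the theorem is the Koszul sign. ∎

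## 3. A tensor model for the strands algebra

### 3.1 Definition

Following Khovanov [Kh], consider the dg ring generated by $\sigma_1,\dots,\sigma_{k-1}$ in degree $-1$, subject to
$$\sigma_r^2=0,\qquad\sigma_r\sigma_{r+1}\sigma_r=\sigma_{r+1}\sigma_r\sigma_{r+1},\qquad\sigma_r\sigma_{r'}=-\sigma_{r'}\sigma_r\quad(|r-r'|>1),$$
with $d\sigma_r=1$. Choosing one reduced word for each $w\in\mathfrak S_k$ gives a spanning set $\{\sigma_w\}$. It is independent over $\mathbb Q$ by [Kh, Lemma 1], so it is a $\mathbb Z$-basis. Non-reduced words vanish. Hence $d\sigma_w=\sum\pm\sigma_v$, summed over the $v$ covered by $w$ in the Bruhat order.

Let $S=\{s_1<\dots<s_k\}$ and $T=\{t_1<\dots<t_k\}$ be subsets of $[n]$. A *diagram* is a bijection $\varphi:S\to T$ with $\varphi(s)\le s$ for all $s$. We identify it with $\sigma_w$, where $\varphi(s_r)=t_{w(r)}$.

A crossing is a pair $s<s'$ with $\varphi(s')<\varphi(s)$. Resolving it exchanges the two endpoints, which produces two strictly moving strands. So diagrams span a dg category. Its differential creates no fixed points, and $\operatorname{Fix}(\psi\varphi)=\operatorname{Fix}\psi\cap\operatorname{Fix}\varphi$.

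After tensoring with $R$, the elements $u^m\varphi$ with $\operatorname{supp}m\not\subset\operatorname{Fix}\varphi$ therefore span a dg ideal. Define $\mathcal A=\mathcal A_{n,k}$ to be the quotient, and write $I_S$ for the identity of $S$. Modulo $2$ this is [LLM, Def. 7.14], with $\mathcal A(S,T)=I_S\mathcal AI_T$. (A signed strands algebra without the variables $u_i$ also appears in [DJL].)

Put
$$p_i(S)=|S\cap[1,i]|,\qquad j_i(S)=p_{i-1}(S)+p_i(S).$$
Thus $j_i(S)$ is odd exactly when $i\in S$. For a pair $(S,T)$ put
$$h_i=p_i(T)-p_i(S),\qquad\delta_i=j_i(T)-j_i(S)=h_{i-1}+h_i .$$
In any diagram $S\to T$, exactly $h_i$ strands cross the gap between $i$ and $i+1$.

Since $h_0=h_n=0$ and $|h_i-h_{i-1}|\le1$, every pair is of exactly one of three types.

- **Negative:** some $h_i<0$. Then some $\delta_i=-1$.
- **Short:** all $h_i\in\{0,1\}$, or equivalently $t_r\le s_r\le t_{r+1}$ wherever these are defined. Then all $\delta_i\in\{0,1,2\}$.
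- **Long:** all $h_i\ge0$ and some $h_i\ge2$. Then all $\delta_i\ge0$ and some $\delta_i=3$.

For negative pairs, $\mathcal A(S,T)=0$. The next two lemmas adapt the multiplicity-one reduction of [LOT, §4] and the local description of strands algebras (see also [Mat]) to signs and the variables $u_i$.

**Lemma 3.1.** *If $(S,T)$ is long, then $\mathcal A(S,T)$ is acyclic.*

*Proof.* The complex splits according to the monomial $u^m$. Fix one, with support $C\subset S\cap T$. The summand has a basis of diagrams fixing $C$ pointwise. Regard these as diagrams from $S'=S\setminus C$ to $T'=T\setminus C$, and hence as permutations of $k-|C|$ letters.

Resolving a crossing $s<s'$ gives a Bruhat cover unless some $s''$ between $s$ and $s'$ has $\varphi(s')<\varphi(s'')<\varphi(s)$. A fixed point $s''$ never does, because $\varphi(s)\le s<s''$. So the differential is still a signed sum over all Bruhat covers in the smaller symmetric group.

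Let $s$ be the largest element of $S'$ with $h_s\ge1$. It exists because $h$ drops from $2$ to $1$ at some element of $S\setminus T$. Since $h_n=0$, the set $S'$ has a next element $s'$, and $h_{s'}=0$. The equality
$$h_{s'}-h_s=|T'\cap(s,s']|-1$$
forces $T'\cap(s,s']=\emptyset$. Hence $\varphi(s),\varphi(s')\le s$ for every diagram $\varphi$.

Exchanging these two endpoints is therefore an involution of the basis. It is right multiplication by a simple reflection $\tau$. For each pair $v<v\tau$, give both members filtration level $\ell(v)$.

Every term of $dv$ has lower level. By the lifting property [BB, Prop. 2.2.7], any $v'\neq v$ covered by $v\tau$ satisfies $v'\tau<v'$, so it also has lower level. The associated graded complex is a sum of acyclic complexes $v\tau\mapsto\pm v$. ∎

The complexes $\mathcal A(S,T)$ for long pairs form a dg ideal, because the $h_i$ add under composition. Let $\bar{\mathcal A}$ be the quotient. By Lemma 3.1, the map $\mathcal A\to\bar{\mathcal A}$ is a quasi-isomorphism.

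### 3.2 The local strands category

Let $\mathcal X$ be a $\mathbb Z[u]$-linear dg category with object set $\mathbb Z$. Write $\langle\mathcal X\rangle$ for the full subcategory of $\mathcal X^{\otimes n}$ on the objects $(j_1(S),\dots,j_n(S))$ with $|S|=k$. Thus
$$\langle\mathcal X\rangle(S,T)=\bigotimes_{i=1}^n\mathcal X(j_i(S),j_i(T)).$$
The tensor product is over $\mathbb Z$, so $\langle\mathcal X\rangle$ is $R$-linear.

Define such a category $\mathcal D$ by the following table. All other morphism complexes are zero.
$$\begin{array}{c|ccc}
&\mathcal D(j,j)&\mathcal D(j,j+1)&\mathcal D(j,j+2)\\\hline
j\text{ odd}&\mathbb Z[u]&\mathbb Z\,\iota&\mathbb Z\,\pi\iota\oplus\mathbb Z[u]\,\chi\\
j\text{ even}&\mathbb Z&\mathbb Z\,\pi&\mathbb Z\,\iota\pi
\end{array}$$
Here $u$ acts by zero on each copy of $\mathbb Z$, and composition is as the notation indicates. The element $\chi$ has degree $-1$ and $d\chi=\pi\iota$. The other generators have degree $0$. Note that $\pi\iota\ne0$ in $\mathcal D$.

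**Lemma 3.2.** *There is an $R$-linear isomorphism $\bar{\mathcal A}\cong\langle\mathcal D\rangle$.*

*Proof.* Both sides vanish on pairs that are not short. For a short pair, record what a diagram does at each position $i$.

| $(h_{i-1},h_i)$ | Picture at $i$ | Element of $\mathcal D$ |
|---|---|---|
| $(0,0)$ | a fixed strand, or nothing | $1$ |
| $(1,0)$ | a moving strand starts | $\iota$ |
| $(0,1)$ | a moving strand ends | $\pi$ |
| $(1,1)$, $i\notin S$ | a strand passes | $\iota\pi$ |
| $(1,1)$, $i\in S$ | one strand ends and another starts | $\pi\iota$ |
| $(1,1)$, $i\in S$ | a strand passes across a fixed strand | $\chi$ |

At most one strand crosses each gap, so any choice of local pictures glues to a unique diagram. The variable $u_i$ survives exactly when there is a fixed strand at $i$. This gives an isomorphism of graded $R$-modules once we fix signs.

The last two rows occur at the positions $i=s_r=t_{r+1}$. Let $J$ be the set of those $r$ where $\chi$ is chosen. The diagram is then $\pm\sigma_J$, where $\sigma_J=\prod_{r\in J}\sigma_r$ in increasing order. Send $\sigma_J$ to the tensor product of its local pieces. On both sides, the differential deletes one element of $J$ with the Koszul sign. So the differentials agree.

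Now compose $\sigma_{J'}:S\to T$ with $\sigma_J:T\to W$, where $W=\{w_1<\dots<w_k\}$. We may assume that $(S,W)$ is short. The local pieces of the concatenated diagram are the composites of the local pieces. It remains to exclude double crossings and to check the sign.

For $r\in J$ we have $s_r\le w_{r+1}=t_r\le s_r$. For $r'\in J'$ we have $s_{r'}\le w_{r'+1}\le t_{r'+1}=s_{r'}$. Hence
$$s_r=t_r=w_{r+1},\qquad s_{r'}=t_{r'+1}=w_{r'+1}.$$
If $r=r'$, then $t_r=t_{r+1}$. If $r=r'+1$, then $w_r=w_{r+1}$. Both are impossible. So sorting the product uses only distant anticommutation, and
$$\sigma_J\sigma_{J'}=(-1)^{\#\{(r,r')\in J\times J'\,:\,r>r'\}}\,\sigma_{J\sqcup J'}.$$
The corresponding factors $\chi$ sit at the positions $s_r$ and $s_{r'}$. So this is the Koszul sign in $\langle\mathcal D\rangle$. ∎

## 4. Proof of Theorem A

We use only two facts about left cyclic arrangements [LLM, Def. 6.8 and Cor. 6.10]. Every $k$-subset $S$ is a basis, and its sign vector is
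$$\alpha_i=(-1)^{p_i(S)}. \tag{5}$$

### 4.1 Truncating the resolution side

For $p\in\mathbb Z$, define complexes over $\mathcal Q$ as follows:

- $Z_{2p-1}=P_{(-1)^p}$, placed in degree $-p$.
- $Z_{2p}=(P_{(-1)^{p+1}}\xrightarrow{x}P_{(-1)^p})$, placed in degrees $-p-1,-p$.

Let $\mathcal Z$ be the dg category with object set $\mathbb Z$ and $\mathcal Z(j,j')=\operatorname{Hom}(Z_j,Z_{j'})$. The maps $\iota:Z_{2p-1}\to Z_{2p}$ and $\pi:Z_{2p}\to Z_{2p+1}$ now both have degree $0$. The relations (2) still hold.

By (5), we have $\bigotimes_iZ_{j_i(S)}\cong Y_S[\nu(S)]$. So (4) gives a quasi-isomorphism $\langle\mathcal Z\rangle\to\mathcal E_{n,k}$.

Let $\mathcal Z^+\subset\mathcal Z$ be the subcategory that keeps only the complexes $\mathcal Z(j,j')$ with $j'\ge j$. Let $\bar{\mathcal Z}$ be its quotient by the ideal of those with $j'\ge j+3$.

**Lemma 4.1.** *The functors $\langle\bar{\mathcal Z}\rangle\leftarrow\langle\mathcal Z^+\rangle\to\langle\mathcal Z\rangle$ are quasi-isomorphisms.*

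*Proof.* By (3), the complex $\mathcal Z(j,j')$ is acyclic when $j'-j\equiv3\pmod4$. For a negative or long pair, each of the three morphism complexes is therefore zero or has an acyclic tensor factor. For a short pair, the three complexes coincide. ∎

### 4.2 The local comparison

**Lemma 4.2.** *There are $\mathbb Z[u]$-linear quasi-isomorphisms $\mathcal D\leftarrow\mathcal G\to\bar{\mathcal Z}$, the first of which is surjective.*

*Proof.* Let $K=\mathbb Z[u]\oplus\mathbb Z[u]\theta$, with $\theta^2=0$ and $d\theta=u$. For even $j$, it is a dg subalgebra of $\mathcal Z(j,j)$, and the inclusion is a quasi-isomorphism by (3).

Directly from the definitions, $\mathcal Z(j,j+1)$ equals $K\iota$ for odd $j$ and $\pi K$ for even $j$. Each of these is free of rank one over $K$. Define $\mathcal G'$ by the following table, with all other morphism complexes zero.
$$\begin{array}{c|ccc}
&\mathcal G'(j,j)&\mathcal G'(j,j+1)&\mathcal G'(j,j+2)\\\hline
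j\text{ odd}&\mathbb Z[u]&K\iota&\pi K\otimes_KK\iota\\
j\text{ even}&K&\pi K&\mathcal Z(j,j+2)
\end{array}$$

For odd $j$, the composite of $f:j\to j+1$ and $g:j+1\to j+2$ is $g\otimes f$. Endomorphisms of odd objects act as scalars. All remaining compositions are those of $\bar{\mathcal Z}$. Beyond $\mathbb Z[u]$-bilinearity, the only new instance of associativity is $g\kappa\otimes f=g\otimes\kappa f$ for $\kappa\in K$. This holds by construction.

Form $\mathcal G$ by adding a summand $\mathbb Z[u]\chi$ to $\mathcal G'(j,j+2)$ for each odd $j$, with $|\chi|=-1$ and $d\chi=\pi\otimes\iota$. The only nonzero composites involving $\chi$ are its scalar multiples. So $\mathcal G$ is again a dg category.

*The map to $\mathcal D$.* Every complex in the table lies in degrees $\le0$ and has cohomology only in degree $0$. For the entry $\mathcal Z(j,j+2)$ this follows from (3). The others are copies of $K$ or $\mathbb Z[u]$. So the projection $\mathcal G'\to H^0\mathcal G'$ is a surjective quasi-isomorphism.

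The category $H^0\mathcal G'$ is exactly $\mathcal D$ with the summands $\mathbb Z[u]\chi$ omitted. Extend the projection by $\chi\mapsto\chi$. By the five lemma, the result is a quasi-isomorphism $\mathcal G\to\mathcal D$.

*The map to $\bar{\mathcal Z}$.* Send $g\otimes f\mapsto gf$ and $\chi\mapsto0$, and use the inclusions elsewhere. This is a dg functor because $\pi\iota=0$ in $\mathcal Z$.

Only the case $(j,j+2)$ with $j$ odd needs checking. There the source is
$$\mathbb Z[u]\,\chi\oplus\mathbb Z[u]\,(\pi\otimes\theta\iota)\xrightarrow{\ (1,\,u)\ }\mathbb Z[u]\,(\pi\otimes\iota).$$
Its cohomology is free over $\mathbb Z[u]$ on $\pi\otimes\theta\iota-u\chi$. This element maps to $\pi\theta\iota=x$, which generates $\mathcal Z(j,j+2)=x\mathbb Z[u]$. ∎

Combining the lemmas gives a chain of $R$-linear quasi-isomorphisms
$$\mathcal A_{n,k}\longrightarrow\langle\mathcal D\rangle\twoheadleftarrow\langle\mathcal G\rangle\longrightarrow\langle\bar{\mathcal Z}\rangle\twoheadleftarrow\langle\mathcal Z^+\rangle\longrightarrow\mathcal E_{n,k}. \tag{6}$$
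Both backward arrows are surjective.

### 4.3 The $A_\infty$ functor

We use the following standard lifting argument.

**Lemma 4.3.** *Let $q:\mathcal X\to\mathcal Y$ be a surjective quasi-isomorphism of dg categories over $\mathbb Z$. Every strictly unital $A_\infty$ functor $f:\mathcal A\to\mathcal Y$ equals $qg$ for some strictly unital $A_\infty$ functor $g:\mathcal A\to\mathcal X$.*

*Proof.* The non-identity basis elements of $\mathcal A$ span a dg ideal $\mathcal A_+$. A strictly unital $A_\infty$ functor is a family of maps $g_r$ of degree $1-r$ on composable words in $\mathcal A_+^{\otimes r}$. It must satisfy $\Omega:=Dg+g*g=0$ in the convolution dg algebra of the bar construction of $\mathcal A_+$.

Suppose that $g_1,\dots,g_{r-1}$ lift $f_1,\dots,f_{r-1}$, and that $\Omega$ vanishes on words of length less than $r$. Choose any lift $g_r$ of $f_r$. This is possible because the source is free over $\mathbb Z$.

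The length-$r$ part $\Omega_r$ takes values in $\ker q$. The identity $D\Omega=\Omega*g-g*\Omega$ shows that $\Omega_r$ is a cycle in $\operatorname{Hom}(\mathcal A_+^{\otimes r},\ker q)$. This complex is acyclic, since $\mathcal A_+^{\otimes r}$ is bounded and free and $\ker q$ is acyclic. Subtract a primitive of $\Omega_r$ from $g_r$, and continue by induction. ∎

Apply Lemma 4.3 to the two backward arrows of (6). This gives a strictly unital $A_\infty$ functor $f:\mathcal A_{n,k}\to\mathcal E_{n,k}$ that induces the same $R$-linear isomorphism on cohomology as (6). Since $\mathcal A$ lies in degrees $\le0$, the values of $f_r$ lie in degrees $\le1-r$. Since $\mathcal E_{n,k}$ is bounded, $f_r=0$ for large $r$.

*Part 1.* Reduce modulo $2$ and sum over $k$. In the notation of [LLM], we obtain an $A_\infty$ quasi-isomorphism
$$\mathcal A(\mathcal Z_n^{\rm st})\to E^{\rm op},\qquad E=\operatorname{End}(X),\quad X=\bigoplus_SX_S.$$
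By [LLM, Thm. 8.11 and Prop. 8.12], this is the same as a DA bimodule structure on their differential module $X$.

The conjecture also requires the induced map on homology to be the isomorphism of [LLM, Thm. 7.17]. That isomorphism is $\mathbb F_2[u_1,\dots,u_n]$-linear by [LLM, Def. 8.15 and Thm. 8.16], and so is ours. Each nonzero $(S,T)$-component is free of rank one over $\mathbb F_2[u_i:i\in S\cap T]$, whose only unit is $1$. So the two isomorphisms agree.

*Part 2.* The $X_S$ are compact generators by §2.2. Derived Morita theory [Ke] identifies $D(\mathcal B_l(n,k))$ with $D(\mathcal E_{n,k})$, sending $X_S[\nu(S)]$ to the corresponding representable module. Now apply (6). ∎

## 5. Proof of Theorem C

### 5.1 Formality

Suppose that there are exactly $k$ parallel classes. Choose affine coordinates so that the $r$-th class consists of level sets of the $r$-th coordinate. Each class defines a one-dimensional polarized arrangement $\mathcal V_r$, and a basis chooses one hyperplane from each class.

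By (1), $\mathcal C(\mathcal V)$ is the tensor product of the $\mathcal C(\mathcal V_r)$ and one factor $\operatorname{End}(L_\pm)$ for each empty hyperplane. The latter factors are quasi-isomorphic to the ground field.

After relabelling and reversing coorientations, each $\mathcal V_r$ satisfies (5) with $k=1$. So, up to shifts of objects, $\mathcal C(\mathcal V_r)$ is quasi-isomorphic to some $\mathcal A_{m,1}$. This category has zero differential. Hence $\mathcal E(\mathcal V)$ is formal.

Now suppose that there are more than $k$ classes. We construct a nontrivial Massey product.

*Step 1: an uncut triangle.* Take a basis, and a nonempty hyperplane parallel to none of its members. The normal vector of this hyperplane involves at least two of the basis normals. Removing those two from the basis leaves a set $I$ such that three hyperplanes cut out a triangle in the plane $H_I$.

Choose such a triangle in $H_I$ that is minimal under inclusion. No further hyperplane contains one of its vertices. None separates its vertices either, since it would cut off a smaller triangle. Label the vertices
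$$a=I\cup\{j,i\},\qquad b=I\cup\{i,l\},\qquad c=I\cup\{l,j\}$$
so that $\xi(v_a)>\xi(v_b)>\xi(v_c)$.

*Step 2: the local factors.* Evaluating (1) for $a$ at $v_b$ gives $\alpha_j=\beta_j$. Evaluating (1) for $b$ at $v_a$ gives $\alpha_l\ne\beta_l$. So $a\rightsquigarrow b$. In the same way, $b\rightsquigarrow c$ and $a\rightsquigarrow c$.

It follows that $\alpha_i=\gamma_i=\beta_i$ and $\beta_l=-\alpha_l=\gamma_l$. Hence, at each index outside $I\cup\{j\}$, at least one of $\phi_{ab}$ and $\phi_{bc}$ has an identity factor. At indices in $I$, both factors are powers of $x$. Placing the index $j$ first, we can write in $\mathcal C(\mathcal V)$
$$\phi_{ab}=\iota\otimes f,\qquad\phi_{bc}=\pi\otimes g,$$
where $f$ and $g$ are cycles and $[gf]\ne0$.

*Step 3: the Massey product.* By (2), we have $\phi_{bc}\phi_{ab}=0$ and $\phi_{ab}u_j=d(\theta\iota\otimes f)$. So $\langle\phi_{bc},\phi_{ab},u_j\rangle$ contains
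$$\pm[\pi\theta\iota\otimes gf]=\pm[x\otimes gf].$$
Its indeterminacy is contained in
$$\phi_{bc}\operatorname{Ext}^{|O_{ab}|-1}(M_a,M_b)+u_j\operatorname{Ext}^*(M_a,M_c).$$
The first summand is zero. The second does not contain $[x\otimes gf]$, because $x$ freely generates the $j$-th tensor factor as a module over polynomials in $u_j$. So the Massey product does not contain zero, and $\mathcal E(\mathcal V)$ is not formal. ∎

### 5.2 The nonzero operations in the cyclic case

Shifting objects changes the operations only by signs. By Theorem A, we may therefore consider a minimal $A_\infty$ category $(H,m_r)$ with an $A_\infty$ quasi-isomorphism $g:H\to\langle\mathcal D\rangle$. Identify $H$ with the cohomology using $g_1$. Clearly $m_2\ne0$.

*Vanishing.* For a short pair, $H(S,T)$ is concentrated in degree $-\#\{r:s_r=t_{r+1}\}$. This degree lies between $1-k$ and $0$. Since $m_r$ has degree $2-r$, it vanishes for $r>k+1$.

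*Nonvanishing.* Fix $\ell$ with $2\le\ell\le k$. Choose $F\subset\{\ell+2,\dots,n\}$ of size $k-\ell$, and put
$$S_t=(\{1,\dots,\ell+1\}\setminus\{t+1\})\cup F\qquad(0\le t\le\ell).$$
For $s<t$, let $\rho_{st}:S_s\to S_t$ be the diagram whose only moving strand goes from $t+1$ to $s+1$.

The lowest degree of $\langle\mathcal D\rangle(S_s,S_t)$ is $1-(t-s)$, and all the cohomology lies in that degree. The term in that degree is free on $\rho_{st}$ over the polynomials in the $u_i$ with $i\in S_s\cap S_t$. Moreover,
$$d\rho_{st}=\sum_{s<v<t}\pm\rho_{vt}\rho_{sv},$$
and the summands are linearly independent.

Put $\rho_t=\rho_{t-1,t}$ and $z=u_2\cdots u_\ell\in\operatorname{End}(S_0)$. These lie in complexes concentrated in degree $0$, so $g_1$ fixes them. For degree reasons,
$$m_{t-s}(\rho_t,\dots,\rho_{s+1})=0\quad(t-s\ge2),\qquad g_{t+1}(\rho_t,\dots,\rho_1,z)=0\quad(t\ge1).$$
Also for degree reasons, $g_{st}:=g_{t-s}(\rho_t,\dots,\rho_{s+1})$ equals $c_{st}(u)\rho_{st}$ for some polynomial $c_{st}$.

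The functor equations give $dg_{st}=\sum_v\pm g_{vt}g_{sv}$. Comparing constant terms shows, by induction on $t-s$, that $c_{st}(0)=\pm1$.

Now suppose that $m_{v+1}(\rho_v,\dots,\rho_1,z)=0$ for all $1\le v<t$. The functor equation for $(\rho_t,\dots,\rho_1,z)$ then reduces to
$$g_1\big(m_{t+1}(\rho_t,\dots,\rho_1,z)\big)=\pm c_{0t}\,z\,\rho_{0t}.$$
For $1\le t<\ell$ the right side is zero, because $u_{t+1}$ divides $z$ and $t+1\notin S_t$. Since $g_1$ is injective, the induction continues. For $t=\ell$ the right side is nonzero. Hence $m_{\ell+1}\ne0$. ∎

## 6. Finite-dimensional quotients

The $R$-linearity of (4) and (6) lets us specialize them. Work over a field $\Bbbk$. Let $f_1,\dots,f_k\in\Bbbk[u_1,\dots,u_n]$ be homogeneous polynomials whose images in $\Bbbk[u_i:i\in a]$ form a regular sequence for every basis $a$. Let $\Lambda_f$ be their Koszul dg algebra. There are two main examples.

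- Take $\Bbbk=\mathbb R$, and take linear forms whose coefficient vectors are a basis of the direction space of $\mathbb A$. Then $\tilde B/(f)$ is the algebra $B(\mathcal V)$ of [BLPW], and the $M_a/(f)$ are its standard modules.
- Take $\mathcal V$ left cyclic, and take the elementary symmetric polynomials $e_1,\dots,e_k$. Then $\tilde B/(f)$ is Sartori's algebra, by [LM, Thm. 7.6].

**Corollary 6.1.** *The dg category of projective resolutions of the modules $M_a/(f)$ over $\tilde B/(f)$ is quasi-isomorphic to $\mathcal C(\mathcal V)\otimes_R\Lambda_f$. In the left cyclic case, after shifting objects, it is quasi-isomorphic to $\mathcal A_{n,k}\otimes_R\Lambda_f$.*

*Proof.* By Lemma 2.1, $M_a$ is free over $\Bbbk[u_i:i\in a]$, and the other variables act by zero. So $M_a$ has no higher Koszul homology. The same holds for $\tilde B$, which has a finite filtration by standard modules [LLM, Lemma 3.29].

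Hence $X_a/(f)$ is a projective resolution of $M_a/(f)$. The terms of the morphism complexes of $\mathcal E(\mathcal V)$ are sums of $R$-module summands of $\tilde B$. So $\mathcal E(\mathcal V)\otimes_R\Lambda_f\to\mathcal E(\mathcal V)/(f)$ is a quasi-isomorphism.

Finally, $\Lambda_f$ is a bounded complex of free $\Bbbk[u_1,\dots,u_n]$-modules. Tensoring with it therefore preserves the quasi-isomorphisms (4) and (6). ∎

**Corollary 6.2.** *Over $B(\mathcal V)$, the Ext groups from $M_a/(f)$ to $M_b/(f)$ vanish unless $a\rightsquigarrow b$. In that case,*
$$\dim\operatorname{Ext}_{B(\mathcal V)}^{|O_{ab}|-r}\big(M_a/(f),M_b/(f)\big)=\binom{|a\setminus b|}{r}.$$

*Proof.* The complex $\operatorname{Hom}(X_a,X_b)$ is acyclic unless $a\rightsquigarrow b$. In that case its cohomology lies in the single degree $|O_{ab}|$. So the group in question is the $r$-th Koszul homology of $f$ on $\mathbb R[u_i:i\in a\cap b]$.

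Index the linear forms by $i\in a$, and choose them so that $f_i$ restricts to $u_i$ in $\mathbb R[u_i:i\in a]$. Those with $i\in a\cap b$ act as the variables. Those with $i\in a\setminus b$ act by zero. The Koszul homology is thus an exterior algebra on $|a\setminus b|$ generators. ∎

This corrects Corollary 5.6 of the arXiv version of [LLM], which places these groups in a single degree. That statement is not used above.
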